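\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Folds and some quadratic equations in the free group of rank 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gon\c calves, Kudryavtseva and Zieschang studied the equations
$xyx^{-\delta}y^{-1}=vB^{\vartheta}v^{-1}B$ in the free group of rank~2, where
$B$ is the relator of the torus or of the Klein bottle. Their main results are
conditions on $v$ for the existence, or non-existence, of faithful and
non-faithful solutions of absolute degree~0. We give a short proof of all these
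results. A map between surfaces representing a solution is either homotopic to
a double covering or has a fold, and a fold places $x$, $y$ and $v$ in a
subgroup generated by $B$ and one more element. The restrictions on $v$ then
follow from a single computation with $3\times3$ triangular matrices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The solvability of a quadratic equation with a given right-hand side in a free
group can be decided by the methods of Wicks~\cite{W} and Culler~\cite{Cu}; see
also Comerford and Edmunds~\cite{CE}. The root problem for maps between surfaces
leads to infinite families of such equations, in which conjugating elements
appear as parameters. These families were investigated by Gon\c calves,
Kudryavtseva and Zieschang~\cite{GKZ01,GKZ02,GKZ}, and later by Gon\c calves and
Nasybullov~\cite{GN}.

We consider the family treated in~\cite{GKZ}. Let
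$F=\langle\alpha,\beta\mid\ \rangle$, let
$\delta,\varepsilon,\vartheta\in\{1,-1\}$, and put
$B=\alpha\beta\alpha^{-\varepsilon}\beta^{-1}$. For a parameter $v\in F$, the
equation is
\begin{equation}\label{eq:main}
xyx^{-\delta}y^{-1}=vB^{\vartheta}v^{-1}B,
\end{equation}
with unknowns $x,y\in F$. The left-hand side is the commutator
$[x,y]=xyx^{-1}y^{-1}$ if $\delta=1$. If $\delta=-1$, it becomes $z_1^2z_2^2$
under the substitution $x=z_1z_2$, $y=z_2^{-1}$.

The main results of~\cite{GKZ}, namely Theorem~3.14 and Tables~2--5 there,
concern the faithful and non-faithful solutions of degree~0
(Definition~\ref{def:sol} below). For many $v$, they decide the existence of
such solutions from the image of $v$ in $\pi=F/N$, where $N$ is the normal
closure of $B$. In the remaining ``mixed'' cases they give families of
solutions, together with obstructions expressed through an element
$V\in\ZZ[\pi]$ determined by $v$. Our purpose is to prove all of this in a
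simpler way. The statements are Theorems~\ref{thm:first}, \ref{thm:obstr}
and~\ref{thm:mixed}, and the last columns of Tables~\ref{tab:first}
and~\ref{tab:mixed} locate every entry of the tables of~\cite{GKZ}.

The original proof is the only one known to us. It uses Nielsen root theory,
Kneser's theorem on maps of absolute degree~0, and theorems of Zieschang and
Ol'shanski\u{\i} on homomorphisms from surface groups to free groups. It then
computes $[N,N]/[F,[N,N]]$ by a spectral sequence, derives two auxiliary
equations in each mixed case, and solves them. Some entries require Wicks forms
as well. We replace these steps by two observations.
\begin{enumerate}
\item Every solution of degree~0 comes from a solution of the same equation in a
free group $\langle t,b\mid\ \rangle$, with $b$ in the role of $B$, by a
substitution $t\mapsto u$, $b\mapsto B$ (Proposition~\ref{pro:fold}).
\item In $\langle t,b\mid\ \rangle$, the Laurent polynomial recording the
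occurrences of $b$ in the parameter has a symmetry (Lemma~\ref{lem:sym}).
\end{enumerate}
No result of~\cite{GKZ} is assumed. The auxiliary equations do not occur here,
so we say nothing about their solvability. As in~\cite{GKZ}, the conditions on
$V$ are necessary and are not claimed to be sufficient.

Several ideas are borrowed. The removal of folds goes back to
Kneser~\cite{K28,K30}; see also Edmonds~\cite{Ed} and Skora~\cite{Sk}. The
alternative between a fold and a covering, with its count of Euler
characteristics, is adapted from the short proof of Kneser's inequality in
Ryabichev~\cite{Ry}, which is credited there to Akhmet'ev, with improvements by
Melikhov and Ryabichev. The idea of finding the obstruction among commutators
of conjugates of $B$ is that of the second derived equation of~\cite{GKZ}, and
our matrices are of the kind introduced by Magnus~\cite{Ma}. The explicit
solutions and the formula~\eqref{eq:D} are taken from~\cite{GKZ} and are
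verified below. The saving comes from using the fold first, so that the
commutator calculation is done only once, over a commutative ring.

Section~\ref{sec:not} fixes the notation. Section~\ref{sec:fold} contains the
geometric argument and the classification by the image of $v$ in $\pi$. The
matrix computation occupies Section~\ref{sec:sym}. It is applied to the mixed
cases in Section~\ref{sec:obstr}, and the outcome is tabulated in
Section~\ref{sec:table}.

\section{Notation and preliminary facts}\label{sec:not}

Write $\bar g$ for the image of $g\in F$ in $\pi$, and put $B_g=gBg^{-1}$. The
\emph{orientation character} $w$, on $F$ and on $\pi$, is the homomorphism with
$w(\alpha)=1$ and $w(\beta)=\varepsilon$.

\begin{Def}\label{def:sol}
A solution $(x,y)$ of~\eqref{eq:main} is \emph{faithful} if $w(x)=1$ and
$w(y)=\delta$. It has \emph{degree~$0$} if it is non-faithful, or if it is
faithful and $w(v)=-\vartheta$. The \emph{sign} of a solution of degree~0 is
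$\omega=\delta$ if it is faithful, and $\omega=-\delta$ otherwise.
\end{Def}

The term ``degree 0'' refers to the absolute degree of an associated map between
closed surfaces, but we need only the definition just given. The sign lets us
treat faithful and non-faithful solutions together.

The group $\pi$ is the fundamental group of the torus ($\varepsilon=1$) or of
the Klein bottle ($\varepsilon=-1$). It is torsion free, and its elements are
uniquely of the form $\bar\alpha^i\bar\beta^j$. The subgroup $\ker w\subset\pi$
is free abelian, with basis $\bar\alpha,\bar\beta$ or $\bar\alpha,\bar\beta^2$,
respectively. If $\varepsilon=-1$, then $\bar\beta^2$ is central and
$(\bar\alpha^i\bar\beta^j)^2=\bar\beta^{2j}$ for odd $j$.

There is a homomorphism $q\colon N\to(\ZZ[\pi],+)$ with $q(B_g)=\bar g$ for all
$g\in F$; compare Lyndon~\cite{L}. Indeed, $N$ is the fundamental group of the
Cayley graph of $\pi$, which is a square grid in the plane, and $q$ lists the
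winding numbers about the squares, each oriented by its boundary word $B$. It
follows that $q(gg'g^{-1})=\bar g\,q(g')$ for $g\in F$, $g'\in N$.

For $k\in\ZZ$, let $s_k(t)$ be the Laurent polynomial $(1-t^k)/(1-t)$.

\begin{Lem}\label{lem:power}
If $g,g'\in F$ and $\bar g=\bar g'$, then
$q(g^{-k}g'^{\,k})=s_k(\bar g^{-1})\,q(g^{-1}g')$ for every $k\in\ZZ$.
\end{Lem}

\begin{proof}
Both sides vanish for $k=0$. Now use induction in both directions, with
$g^{-k-1}g'^{\,k+1}=g^{-1}(g^{-k}g'^{\,k})g\cdot g^{-1}g'$ and
$s_{k+1}(t)=ts_k(t)+1$.
\end{proof}

\section{Quadratic equations and folds}\label{sec:fold}

\subsection{The surfaces}

Let $M$ be the torus ($\varepsilon=1$) or the Klein bottle ($\varepsilon=-1$)
with one hole, and let $p\in\partial M$. Identify $\pi_1(M,p)$ with $F$ so that
$\partial M$ reads $B$ and $w$ is the orientation character of $M$. Choose
disjoint properly embedded arcs $A_1,A_2$ which avoid $p$ and cut $M$ into a
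disk $\Delta$.

Let $S$ be the torus ($\delta=1$) or the Klein bottle ($\delta=-1$), and let
$\Sigma$ be $S$ with two holes. Choose points $p_0,p_1$ on its boundary circles
$C_0,C_1$, and let $\Pi$ be the fundamental groupoid of $\Sigma$ on
$\{p_0,p_1\}$. Fix an embedded arc $\nu$ from $p_0$ to $p_1$. A regular
neighbourhood of $C_0\cup\nu\cup C_1$ is a disk with two holes. An orientation
of it turns $C_0,C_1$ into loops $\sigma_0,\sigma_1$, which we call
\emph{compatible along} $\nu$. The rest of $\Sigma$ is a copy of $S$ with one
hole. Hence $\Pi$ has generators $\xi,\eta,\nu,\sigma_0,\sigma_1$ and one
defining relation
\[
\xi\eta\xi^{-\delta}\eta^{-1}=\nu\sigma_1\nu^{-1}\sigma_0 .
\]
Here $\xi,\eta$ are loops at $p_0$ which give standard generators of $\pi_1(S)$,
with orientation characters $1$ and $\delta$. A solution of~\eqref{eq:main} is
therefore the same thing as a homomorphism
\[
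h\colon\Pi\to F,\qquad
(\xi,\eta,\nu,\sigma_0,\sigma_1)\mapsto(x,y,v,B,B^{\vartheta}).
\]

Any other embedded arc $\gamma$ from $p_0$ to $p_1$ gives, in the same way,
generators $\xi',\eta',\gamma,\sigma_0,\sigma_1$ and one defining relation
\begin{equation}\label{eq:rel}
\xi'\eta'\xi'^{-\delta}\eta'^{-1}=\gamma\sigma_1^{e}\gamma^{-1}\sigma_0 .
\end{equation}
The exponent $e=\pm1$ is chosen so that $\sigma_0,\sigma_1^e$ are compatible
along $\gamma$. Thus $e$ is the orientation character of the loop
$\nu\gamma^{-1}$.

\subsection{Coverings and folds}

Let $\Phi=\langle t,b\mid\ \rangle$, and let $\kappa\colon\Phi\to\ZZ$ be the
exponent sum of $t$. For $u\in F$, define $\rho_u\colon\Phi\to F$ by
$t\mapsto u$, $b\mapsto B$.

\begin{Pro}\label{pro:fold}
Every solution $(x,y)$ of~\eqref{eq:main} has one of the following properties.

{\rm(I)} It is faithful, $w(v)=\vartheta$, and $x\notin N$.

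{\rm(II)} There are $u\in F$ and $X,Y,W\in\Phi$ such that $\rho_u$ sends $X,Y,W$
to $x,y,v$, and
\begin{equation}\label{eq:model}
XYX^{-\delta}Y^{-1}=Wb^{\vartheta}W^{-1}b .
\end{equation}
Moreover, $\kappa(X)$ and $\kappa(Y)$ are coprime, and $k=\kappa(W)$ satisfies
$\vartheta\delta^k=-1$.
\end{Pro}

\begin{proof}
Realize $h$ by a smooth map $f\colon\Sigma\to M$ which takes each $(C_i,p_i)$
diffeomorphically onto $(\partial M,p)$, takes the interior to the interior, and
is transverse to $A_1\cup A_2$. Then $f^{-1}(A_1\cup A_2)$ is a compact
1-manifold with eight boundary points. It consists of four arcs and possibly
some circles, which play no role. Call one of the four arcs a \emph{fold} if its
two ends have the same image.

\emph{Case 1: there is no fold.} The ends of each arc lie over the two ends of
some $A_i$. After a homotopy relative to $\partial\Sigma$, a band around the arc
is mapped homeomorphically onto a band around $A_i$. Cut $\Sigma$ along the four
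arcs. The resulting surface $\Sigma'$ has $\chi(\Sigma')=\chi(\Sigma)+4=2$, and
$f$ induces a two-sheeted covering $\partial\Sigma'\to\partial\Delta$. So
$\Sigma'$ has at most two boundary circles. Every component of $\Sigma'$ has
boundary, and hence has Euler characteristic at most~1, with equality only for a
disk. Therefore $\Sigma'$ consists of two disks, and the boundary of each is
mapped homeomorphically onto $\partial\Delta$. Since $\pi_2(M)=0$, we can
replace $f$ on each disk by a homeomorphism onto $\Delta$ without changing $h$.

Now $f$ is a double covering, so it respects the transport of local orientations
along paths. Applied to $\xi$, $\eta$ and $\nu$, this gives $w(x)=1$,
$w(y)=\delta$ and $w(v)=\vartheta$. After the holes are filled in, $f$ extends
to a covering of closed surfaces. This covering is injective on $\pi_1(S)$, so
$\bar x\ne1$. Thus (I) holds.

\emph{Case 2: there is a fold $\gamma_0$}, with both ends over a point
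$p'\in\partial A_i$. It joins $C_0$ to $C_1$, because $f$ is injective on each
of these circles. Its image is a loop in the arc $A_i$, and so is
null-homotopic. Slide the ends of $\gamma_0$ to $p_0$ and $p_1$ along the two
lifts of an arc of $\partial M$ from $p'$ to $p$. We obtain an embedded arc
$\gamma$ with $h(\gamma)=1$, and we use the presentation~\eqref{eq:rel}.

The loops $\sigma_0$ and $\sigma_1^e$ run in opposite directions along the two
short sides of a band around $\gamma_0$. By transversality, the two sides of
$\gamma_0$ are mapped to the two sides of $A_i$. Hence the images of $\sigma_0$
and $\sigma_1^e$ cross $A_i$ at $p'$ in opposite directions. This means that
$h(\sigma_1^e)=B^{-1}$, that is, $e\vartheta=-1$. Now~\eqref{eq:rel} gives
\[
h(\xi')\,h(\eta')\,h(\xi')^{-\delta}\,h(\eta')^{-1}=1 .
\]
In a free group, commuting elements generate a cyclic subgroup, and only the
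identity is conjugate to its inverse. So $h(\xi')=u^i$ and $h(\eta')=u^j$ for
some $u\in F$ and coprime integers $i,j$, where we may take $(i,j)=(0,1)$ if
$\delta=-1$. The assignment
\[
H\colon(\xi',\eta',\gamma,\sigma_0,\sigma_1)\mapsto(t^i,t^j,1,b,b^{\vartheta})
\]
respects~\eqref{eq:rel}. It thus defines a homomorphism $H\colon\Pi\to\Phi$ with
$h=\rho_uH$. The elements $X=H(\xi)$, $Y=H(\eta)$, $W=H(\nu)$
satisfy~\eqref{eq:model}.

Finally, $\kappa H$ kills $\sigma_0,\sigma_1$ and induces an epimorphism
$\pi_1(S)\to\ZZ$. Hence $\kappa(X)$ and $\kappa(Y)$ are coprime. The orientation
character of $S$ equals $\delta^{\kappa H}$, as one sees on $\xi'$ and $\eta'$.
Evaluation on $\nu\gamma^{-1}$ gives $e=\delta^k$, and so
$\vartheta\delta^k=-1$.
\end{proof}

\begin{Cor}\label{cor:normal}
{\rm(A)} A solution has degree~$0$ if and only if it has property {\rm(II)}. Its
sign is then $w(u)$.

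{\rm(B)} If there is a solution of degree~$0$ and sign $\omega$, then there is
one for which {\rm(II)} holds with $\kappa(X)=0$, $\kappa(Y)=1$ and
$w(u)=\omega$.
\end{Cor}

\begin{proof}
(A) Solutions with property (I) do not have degree~0. Under (II) we have
\begin{equation}\label{eq:bars}
\bar x=\bar u^{\kappa(X)},\qquad \bar y=\bar u^{\kappa(Y)},\qquad
\bar v=\bar u^k .
\end{equation}
If $\delta=-1$, then~\eqref{eq:model} forces $\kappa(X)=0$, and so
$\kappa(Y)=\pm1$. For either value of $\delta$, it follows that the solution is
faithful exactly when $w(u)=\delta$. In that event $w(v)=\delta^k=-\vartheta$.

(B) If $\delta=1$, the moves $(X,Y)\mapsto(XY^{\pm1},Y)$ and
$(X,Y)\mapsto(X,YX^{\pm1})$ preserve $[X,Y]$. By Euclid's algorithm they lead to
$\kappa(X)=0$, $\kappa(Y)=\pm1$. If $\delta=-1$, this holds already. To correct
the sign of $\kappa(Y)$, replace $t,u$ by $t^{-1},u^{-1}$.
\end{proof}

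\subsection{The first classification}

\begin{Thm}\label{thm:first}
{\rm(A)} Equation~\eqref{eq:main} has a solution of degree~$0$ and sign $\omega$
if and only if it has a solution with $x\in N$ and $w(y)=\omega$.

{\rm(B)} Every solution with $x\in N$ has degree~$0$ and sign $w(y)$, and
satisfies
\[
\bar v=\bar y^k,\qquad \vartheta\delta^k=-1\qquad\text{for some }k\in\ZZ .
\]

{\rm(C)} The existence and non-existence statements of Table~\ref{tab:first}
hold. In its rows {\rm(2c)}, {\rm(4a)} and {\rm(4b)}, the exponent $k$ is even,
so that $\bar v\in\langle\bar y^2\rangle$.
\end{Thm}

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|l|l|l|}
\hline
Case&$\delta$&$\vartheta$&conditions&solution of sign $\omega$&
 in \cite{GKZ}: Table(case)\\
\hline\hline
(0)&$\pm$&$\pm$&$\varepsilon=1$, $\omega=-1$&none&2(3), 3(1)\\ \hline
(1)&$+$&$+$&&none&2(2b), 3(2a)\\ \hline
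(2a)&$+$&$-$&$w(v)=\omega$&$(vB^{-1}v^{-1},\,v^{-1})$&2(1), 2(2a), 3(2b)\\
(2b)&&&$\omega=1$, $w(v)=-1$&none&\\
(2c)&&&$\omega=-1$, $w(v)=1$&none unless $\bar v=\bar\beta^{2n}$&3(2c,d)\\ \hline
(3a)&$-$&$+$&$w(v)=\omega$&$(B,\,B^{-1}v)$&2(4a), 3(3a), 3(4b)\\
(3b)&&&$w(v)=-\omega$&none&3(4a)\\ \hline
(4a)&$-$&$-$&$\omega=-1$&none unless $\bar v=\bar\beta^{2n}$&2(4b,c)\\
(4b)&&&$\omega=1$&none unless $\bar v$ is a square in $\ker w$&
 3(3b,c), 3(4c--e)\\ \hline
\end{tabular}
\medskip
\caption{Solutions of degree 0. Case (0) is excluded from the later rows.}
\label{tab:first}
\end{table}

\begin{proof}
(B) The condition $x\in N$ excludes (I), so the solution has degree~0. Its sign
is $w(y)$ by Definition~\ref{def:sol}. Now use~\eqref{eq:bars}. If $\bar u=1$,
then $\bar v=1=\bar y^k$. Otherwise $\bar u$ has infinite order, so
$\kappa(X)=0$, $\kappa(Y)=\pm1$ and $\bar v=\bar y^{\pm k}$.

(A) This follows from (B) and Corollary~\ref{cor:normal}(B).

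(C) The two displayed pairs have $x\in N$ and $w(y)=w(v)$, and they
satisfy~\eqref{eq:main} by direct substitution. For the other rows, take a
solution with $x\in N$ and $w(y)=\omega$. Then $w(v)=\omega^k$ and
$\vartheta\delta^k=-1$. Rows (0), (1) and (2b) are immediate. In row (3b), $k$
would be odd, which gives $w(v)=\omega$. In row (2c), $k$ is even because
$(-1)^k=w(v)=1$. In rows (4a) and (4b), it is even because
$\vartheta=\delta=-1$. So in these three rows $\bar v$ is a power of $\bar y^2$.
If $\omega=-1$, then $\bar y^2$ is a power of $\bar\beta^2$. If $\omega=1$, then
$\bar y\in\ker w$.
\end{proof}

Table~\ref{tab:first} leaves the following \emph{mixed cases}, where
$m,n\in\ZZ$.
\begin{itemize}
\item[$(\mathrm M_+)$] $\delta=\vartheta=-1$ and $\omega=1$, with
$\bar v=\bar\alpha^{2m}\bar\beta^{2n}$ if $\varepsilon=1$, and
$\bar v=\bar\alpha^{2m}\bar\beta^{4n}$ if $\varepsilon=-1$. The solutions sought
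are non-faithful.
\item[$(\mathrm M_-)$] $\varepsilon=\vartheta=-1$ and $\omega=-1$, with
$\bar v=\bar\beta^{2n}$. The solutions sought are non-faithful if $\delta=1$,
and faithful if $\delta=-1$.
\end{itemize}

\section{A matrix quotient of the group $\Phi$}\label{sec:sym}

\begin{Lem}\label{lem:sym}
Let $X,Y,W\in\Phi$ satisfy~\eqref{eq:model} with $\vartheta=-1$. Suppose that
$\kappa(X)=0$, $\kappa(Y)=1$, and that $k=\kappa(W)$ satisfies $\delta^k=1$.
Write
\[
W=t^k\prod_i t^{j_i}b^{n_i}t^{-j_i},\qquad P(t)=\sum_i n_it^{j_i}.
\]
Then $P(t)=P(t^{-1})$ in the ring $R=\ZZ[t,t^{-1}]/(1-\delta,\ t^k-1)$.
\end{Lem}

\begin{proof}
Let $*$ be the involution $t\mapsto t^{-1}$ of $R$. For $\varphi,\zeta\in R$,
put
\[
U(\varphi,\zeta)=
\begin{pmatrix}1&\varphi^*&\zeta\\0&1&\varphi\\0&0&1\end{pmatrix},\qquad
T=\begin{pmatrix}1&0&0\\0&t&0\\0&0&1\end{pmatrix}.
\]
Then $T^k=1$, and
\begin{gather*}
TU(\varphi,\zeta)T^{-1}=U(t\varphi,\zeta),\qquad
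U(\varphi,\zeta)U(\psi,\zeta')=U(\varphi+\psi,\ \zeta+\zeta'+\varphi^*\psi),\\
[U(\varphi,\zeta),U(\psi,\zeta')]=U(0,\ \varphi^*\psi-\psi^*\varphi).
\end{gather*}
Represent $\Phi$ by $t\mapsto T$, $b\mapsto U(1,0)$. The image of $W$ has the
form $U(P,\cdot)$. Hence the right-hand side $[W,b^{-1}]$ of~\eqref{eq:model} is
sent to $U(0,P-P^*)$. It remains to show that the left-hand side is sent to the
identity.

The images of $X$ and $Y$ have the form $U(\varphi,\zeta)$ and
$U(\cdot,\cdot)T$. The $(2,3)$ entry of~\eqref{eq:model} reads
$\varphi-\delta t\varphi=0$. Since $\delta=1$ in $R$, we get $t\varphi=\varphi$.
Thus $\varphi=0$ if $k=0$, and otherwise $\varphi$ is an integer multiple of
$1+t+\dots+t^{|k|-1}$. In both cases $\varphi^*=\varphi$, $\varphi^2\in kR$, and
$\varphi\psi=\varphi\psi^*$ for all $\psi\in R$. So $U(\varphi,\zeta)$ commutes
with $T$ and with every $U(\psi,\zeta')$, and the left-hand side is sent to
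$U(\varphi,\zeta)^{1-\delta}$. For $\delta=1$ this is the identity. For
$\delta=-1$ it is $U(2\varphi,2\zeta+\varphi^2)$, which is the identity because
$2=0$ in $R$ and $k$ is even.
\end{proof}

\section{Obstructions in the ``mixed'' cases}\label{sec:obstr}

In each mixed case we choose the same representative $v_0$ of $\bar v$ as
in~\cite{GKZ}. If $\bar v=1$, put $v_0=1$. In case $(\mathrm M_-)$, put
$v_0=\beta^{2n}$. In case $(\mathrm M_+)$ with $\bar v\neq1$, put $v_0=c^{2d}$,
where $d=\gcd(m,n)$ and
\[
c=\alpha^{m/d}\beta^{n/d}\quad(\varepsilon=1),\qquad
c=\alpha^{m/d}\beta^{2n/d}\quad(\varepsilon=-1).
\]
Define $V=q(v_0^{-1}v)\in\ZZ[\pi]$. In other words, $V=\sum n_i\bar v_i$ if
$v=v_0\prod B_{v_i}^{n_i}$.

For $Z\in\ZZ[\pi]$ and $\OO\subset\pi$, let $Z(\OO)$ be the sum of the
coefficients of $Z$ at the elements of $\OO$. For $g\in\pi$, abbreviate
\[
Z\{g\}=Z(\langle\bar v\rangle g).
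\]
The symbol $\equiv$ denotes equality if $\delta=1$, and congruence modulo~2 if
$\delta=-1$.

\subsection{A decomposition of $V$}

\begin{Lem}\label{lem:dec}
Suppose that, in a mixed case, there is a solution of degree~$0$ and sign
$\omega$. Then $\bar v=\bar u^k$ for some $u\in F$ with $w(u)=\omega$ and some
even $k$, with the following property. For every $u_0\in F$ with
$\bar u_0=\bar u$, we have $V=D+E+P$, where
\begin{enumerate}
\item[(i)] $D=q(v_0^{-1}u_0^k)$;
\item[(ii)] $E=s_k(\bar u^{-1})\,q(u_0^{-1}u)$, and $E\{\bar ug\}=E\{g\}$ for
all $g\in\pi$;
\item[(iii)] $P$ is supported on $\langle\bar u\rangle$, and
$P\{g^{-1}\}\equiv P\{g\}$ for all $g\in\pi$.
\end{enumerate}
\end{Lem}

\begin{proof}
Take $u,X,Y,W$ and $k$ from Corollary~\ref{cor:normal}(B). As in the proof of
Theorem~\ref{thm:first}(C), $k$ is even. Apply $q$ to the product of three
elements of $N$
\[
v_0^{-1}v=(v_0^{-1}u_0^k)\,(u_0^{-k}u^k)\,(u^{-k}v).
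\]
The first factor gives $D$, and the second gives $E$ by Lemma~\ref{lem:power}.
The element $(1-\bar u^{-1})E=(1-\bar v^{-1})\,q(u_0^{-1}u)$ has coefficient sum
zero on every coset $\langle\bar v\rangle g$. As $\bar u$ commutes with
$\bar v$, this proves (ii).

The third factor is $\rho_u(t^{-k}W)$, so it gives $P=P(\bar u)$, with $P(t)$ as
in Lemma~\ref{lem:sym}. If $g\notin\langle\bar u\rangle$, both sides of the
congruence in (iii) vanish. If $\bar u=1$, there is nothing more to prove.
Otherwise $P\{\bar u^j\}$ is the sum of the coefficients of $P(t)$ at the
exponents in $j+k\ZZ$, and Lemma~\ref{lem:sym} applies.
\end{proof}

\subsection{The conditions on $V$}

Let $\lambda_L(i)$ be the coefficient of $t^i$ in $s_L(t)$. It equals $1$ for
$0\le i<L$, equals $-1$ for $L\le i<0$, and vanishes otherwise.

\begin{Thm}\label{thm:obstr}
Suppose that, in a mixed case, there is a solution of degree~$0$ and sign
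$\omega$.

{\rm(A)} If $\bar v=1$, then the coefficients of $V$ satisfy
$V\{g\}\equiv V\{g^{-1}\}$ for all $g\in\pi$. In case $(\mathrm M_-)$, moreover,
$V$ is supported on a subgroup $\langle\bar u\rangle$ with $w(u)=-1$.

{\rm(B)} In case $(\mathrm M_+)$ with $\bar v\neq1$, consider the group of
permutations of $\pi$ generated by $g\mapsto\bar c^{\,d}g$ and $g\mapsto g^{-1}$.
Then $V(\OO)$ is even for each of its orbits $\OO$ not containing $1$.

{\rm(C)} In case $(\mathrm M_-)$ with $n\ne0$, let $\ell$ be the largest odd
divisor of $n$, and put $a(g)=V\{g\}-V\{g^{-1}\}$. There is $L\in\ZZ$ such that,
with $r=\bar\alpha^L\bar\beta^{\ell}$ and
\[
a_L(g)=\begin{cases}a(g)&\text{if }rg=gr,\\
a(g)+a(rgr^{-1})&\text{otherwise,}\end{cases}
\]
the following hold:
\begin{enumerate}
\item[(C1)] $a(\bar\beta^{2\ell}g)\equiv a(g)$ for all $g\in\pi$;
\item[(C2)] $a_L(rg)\equiv a_L(g)$ for all $g\in\pi$;
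\item[(C3)] $V\{\bar\alpha^i\}-V\{r\bar\alpha^i\}=\sgn(n)\lambda_L(i)$ for all
$i\ne0$;
\item[(C4)] if $n$ is odd and $i\ge1$, then
$V(\langle r\rangle\bar\alpha^i\cup\langle r\rangle\bar\alpha^{-i})$ is odd
exactly when $i\le\max(L-1,-L)$.
\end{enumerate}
\end{Thm}

\begin{proof}
We use the notation of Lemma~\ref{lem:dec}.

(A) If $k=0$, then $D=E=0$, so $V=P$ and both assertions follow from (iii). If
$k\ne0$, then $\bar u=1$. This can happen only in case $(\mathrm M_+)$, where
$\delta=-1$. With $u_0=1$ we get $V=k\,q(u)+P$. Here $k$ is even and $P$ is a
multiple of $1\in\pi$, which proves the congruence.

(B) The element $\bar c$ is primitive in the free abelian group $\ker w$. This
group contains $\bar u$, and $\bar u^k=\bar c^{\,2d}$. Hence $\bar u=\bar c^{\,j}$
with $jk=2d$, and $\bar c^{\,d}=\bar u^{k/2}$. Take $u_0=c^j$, so that $D=0$.

The orbit $\OO$ is a union of cosets $\langle\bar v\rangle g$. Left
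multiplication by $\bar c^{\,d}$ groups them in pairs, so $E(\OO)$ is even by
(ii). Inversion permutes those of the cosets which lie in
$\langle\bar u\rangle$. It fixes none of them, since the only fixed cosets in
$\langle\bar u\rangle$ are $\langle\bar v\rangle$ and
$\langle\bar v\rangle\bar u^{k/2}$, and these lie in the orbit of $1$. So
$P(\OO)$ is even by (iii).

(C) Write $\bar u=\bar\alpha^L\bar\beta^j$ with $j$ odd, and put
$z=\beta\alpha^{-L}$. Then $\bar z^2=\bar\beta^2$, $\bar u=\bar z^j$ and
$r=\bar z^{\ell}$. Since $jk=2n$ and $j$ is odd, $j$ divides $\ell$. Thus $r$ is
a power of $\bar u$, and
\begin{equation}\label{eq:E}
E\{rg\}=E\{g\}\qquad\text{for all }g\in\pi .
\end{equation}

Take $u_0=z^j$, so that $D=q(\beta^{-2n}z^{2n})$. Lemma~\ref{lem:power}, with
$g=\alpha^{-1}$ and $g'=\beta\alpha\beta^{-1}$, gives
$q(\alpha^L\beta\alpha^L\beta^{-1})=s_L(\bar\alpha)$. We also have
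$\beta^{-2}z^2=z^{-1}(\alpha^L\beta\alpha^L\beta^{-1})^{-1}z$. A second use of
Lemma~\ref{lem:power}, with $g=\beta^2$ and $g'=z^2$, now yields
\begin{equation}\label{eq:D}
D=-s_n(\bar\beta^{-2})\,\bar z^{-1}\,s_L(\bar\alpha).
\end{equation}
Every element of $\pi$ is uniquely of the form $\bar z^{\mu}\bar\alpha^i$. The
sum $s_n(\bar\beta^{-2})$ has exactly one term, with coefficient $\sgn(n)$, in
each coset of $\langle\bar v\rangle$ in $\langle\bar z^2\rangle$. Hence
\begin{equation}\label{eq:Dsum}
D\{\bar z^{\mu}\bar\alpha^i\}=
\begin{cases}0,&\mu\text{ even},\\-\sgn(n)\lambda_L(i),&\mu\text{ odd}.
\end{cases}
\end{equation}
Inversion preserves the parity of $\mu$, and for odd $\mu$ it also preserves
$i$. So $D\{g^{-1}\}=D\{g\}$. Together with (iii), this gives
\[
a(g)\equiv E\{g\}-E\{g^{-1}\}.
\]

Since $\bar\beta^{2\ell}=r^2$ is central, (C1) follows from~\eqref{eq:E}. So does
(C2) when $g$ commutes with $r$. Otherwise $rg$ does not commute with $r$
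either. Put $E_2(g)=E\{g\}+E\{gr\}$. By~\eqref{eq:E} and the centrality of
$r^2$, the function $E_2$ is invariant under multiplication by $r$ on either
side, and
\[
a(g)+a(rgr^{-1})\equiv E_2(g)-E_2(g^{-1}).
\]
The right-hand side is unchanged when $g$ is replaced by $rg$. This proves (C2).

For $i\neq0$, the cosets of $\bar\alpha^i$ and $r\bar\alpha^i$ miss
$\langle\bar z\rangle$, so $P$ does not contribute to the left-hand side of
(C3). The contributions of $E$ cancel by~\eqref{eq:E}, and~\eqref{eq:Dsum} gives
(C3).

If $n$ is odd, then $\langle r\rangle$ is the disjoint union of
$\langle\bar v\rangle$ and $\langle\bar v\rangle r$. By (C3), the sum in (C4)
has the parity of $\lambda_L(i)+\lambda_L(-i)$. This number is odd exactly when
$i<L$ or $L\le-i$.
\end{proof}

\begin{Rem}\label{rem:dict}
We translate the conditions of~\cite{GKZ} into this notation.

(A) Let $Q$ be the quotient of the abelian group $\ZZ[\pi]$ by $1$ and all
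$g+g^{-1}$. The symmetry in Theorem~\ref{thm:obstr}(A) says that $V$ vanishes in
$Q$ if $\delta=1$, and in $Q\otimes\ZZ_2$ if $\delta=-1$. These are the
conditions $p_Q(V)=0$ and $p_{Q'}(V')=0$ of~\cite{GKZ}.

(B) The augmentation $\hat\varepsilon_g(\hat V'_g)$ of~\cite{GKZ} is $V(\OO)$
modulo~2, where $\OO$ is the orbit of $g$ in Theorem~\ref{thm:obstr}(B).

(C) Condition (iv) of~\cite[Remarks~6.9]{GKZ} involves signed sums of the
coefficients of $V$, reduced modulo~2 if $\delta=-1$, over orbits of three
nested groups of permutations of $\pi$. The first group is generated by
$g\mapsto\bar vg$, with sign $+$, and $g\mapsto g^{-1}$, with sign $-$. The
second has the further generator $g\mapsto rg^{-1}r^{-1}$, with sign $-$. The
third, which is used for odd $n$, has in addition $g\mapsto rg$, with sign $-$.
For the elements $g$ at which (iv) evaluates them, the three signed sums are
$a(g)$, $a_L(g)$ and $a_L(g)-a_L(rg)$. The last clause of (iv) prescribes the
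parity of the sum over the orbit of $\bar\alpha^i$ under the third group, and
this orbit is the set in (C4). Thus (iv) consists of (C4) and of certain
instances of (C1) and (C2). In particular, it follows from
Theorem~\ref{thm:obstr}(C).
\end{Rem}

\section{Table for the ``mixed'' cases}\label{sec:table}

\begin{Thm}\label{thm:mixed}
The existence and non-existence statements of Table~\ref{tab:mixed} hold.
Moreover, in each mixed case, every class $\bar v$ has a representative $v$ for
which there is a solution of degree~$0$ and sign $\omega$, and a representative
for which there is none.
\end{Thm}

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|l|l|l|}
\hline
Case&$\delta$&$\omega$&conditions on $v$&solution of sign $\omega$&
 in \cite{GKZ}: Table(case)\\
\hline\hline
(a)&$\pm$&$\pm$&$\bar v=1$, \ref{thm:obstr}(A) fails&none&4(4a), 5(2a,3a,4a)\\
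(b)&$-$&$+$&$\bar v\ne1$, \ref{thm:obstr}(B) fails&none&5(3b,4b)\\
(c)&$\pm$&$-$&$\bar v\ne1$, \ref{thm:obstr}(C) fails&none&4(4b), 5(2b)\\ \hline
(d)&$-$&$\pm$&$v=u^2$, $w(u)=\omega$&$([u^2B^{-1},u^{-1}],\,u^{-1})$ and&
 4(4c), 5(3c,4d)\\
&&&&$([u,B^{-1}],\,B^{-1}uB)$&\\
(e)&$-$&$\pm$&$v=B^j$&$(1,u)$ with $w(u)=\omega$&4(4e), 5(4c)\\
(f)&$-$&$-$&$v=(\alpha\beta)^{2n}$&$([v,\beta],\,\beta)$&4(4d)\\ \hline
(g)&$+$&$-$&$v=u^{2j}$, $w(u)=-1$&$(u^{2j}(uB)^{-2j},\,(uB)^{-1})$&5(2c)\\
(h)&$+$&$-$&$v=B\beta^{2n}$&
 $((B\beta)^{2n}\beta^{-2n},\,\beta^{2n}(B\beta)^{1-2n})$&5(2d)\\
(i)&$+$&$-$&$v=\beta^2B_\alpha$&
 as in (g), with $j=1$, $u=\beta^2\alpha^2\beta^{-1}$&5(2e)\\ \hline
(j)&$\pm$&$-$&$v=\beta^2B_{\alpha^j}$, $j\ne0,1$&none&5(2f)\\
(k)&$\pm$&$-$&$v=B_\alpha B_{\alpha^{-1}}$&none&5(2g)\\ \hline
\end{tabular}
\medskip
\caption{Solutions of degree 0 of $xyx^{-\delta}y^{-1}=vB^{-1}v^{-1}B$ in the
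mixed cases $(\mathrm M_\omega)$.}
\label{tab:mixed}
\end{table}

\begin{proof}
Rows (a)--(c) restate Theorem~\ref{thm:obstr}. By Remark~\ref{rem:dict}, they
contain the corresponding entries of~\cite{GKZ}.

The pairs in rows (d)--(i) have $x\in N$ and $w(y)=\omega$, so it is enough to
check the equation. For $\delta=-1$, the left-hand side is $(xy)(xy^{-1})$. In
row (d) these two factors are $u^2B^{-1}u^{-1}Bu^{-2}$ and $u^2B^{-1}u^{-1}B$
for the first pair, and $u$ and $uB^{-1}u^{-2}B$ for the second. Both products
equal $u^2B^{-1}u^{-2}B$. In row (e) both sides are trivial. In row (f) both
sides equal $v\beta^2v^{-1}\beta^{-2}$, since $B=(\alpha\beta)^2\beta^{-2}$.

In row (g) we have $xyx^{-1}=u^{2j}B^{-1}u^{-2j-1}$ and $y^{-1}=uB$. In row (h)
we have $xy=B\beta$ and $yx=\beta^{2n}B\beta^{1-2n}$, so both sides equal
$B\beta^{2n}B^{-1}\beta^{-2n}$. In row (i) we have $v=u^2B^{-1}$, which gives the
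same right-hand side as $v=u^2$.

In row (j) we have $n=1$ and $V=\bar\alpha^j$. Condition (C3) with $i=j$ gives
$\lambda_L(j)=1$, so $1\le j<L$. Then $\lambda_L(1)=1$, and (C3) with $i=1$
forces $j=1$, a contradiction. In row (k) we have $\bar v=1$ and
$V=\bar\alpha+\bar\alpha^{-1}$. But $\bar\alpha$ is not a power of an element
with odd $\bar\beta$-exponent, so Theorem~\ref{thm:obstr}(A) excludes a solution.

We turn to the last assertion. Rows (d), (f) and (h) supply a representative
with a solution in every class. For a representative without a solution in case
$(\mathrm M_+)$, take $v=v_0B_g$. Here $\bar g\ne1$ if $\bar v=1$, and
$\bar g\notin\langle\bar c\rangle$ otherwise. Then $V=\bar g$ violates (A) or (B)
of Theorem~\ref{thm:obstr}. In case $(\mathrm M_-)$, take
$v=\beta^{2n}B_{\alpha^2}$, so that $V=\bar\alpha^2$. If $n=0$, this violates
(A). If $n\ne0$, then (C3) would give $\lambda_L(2)\neq0$ and $\lambda_L(1)=0$,
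which is impossible.
\end{proof}

\end{document}
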